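\documentclass[11pt,a4paper]{amsart}

\title[Explicit Serre duality for coherent sheaves]{Explicit Serre duality for coherent sheaves on arbitrary complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\T}{\mathscr{T}}
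\newcommand{\Rs}{\mathscr{R}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathscr{H}\!om}
\newcommand{\Ext}{\mathscr{E}\!xt}

\begin{document}

\begin{abstract}
We realize Serre duality by the formula $\int\varphi\wedge\psi$ for every coherent sheaf on every paracompact complex space $X$, with either choice of supports. The space may be non-reduced and of mixed dimension. The forms $\varphi$ belong to a canonical flat resolution of $\hol_X$ by a fine sheaf of differential graded algebras, which is the usual Dolbeault complex on the regular part of $X$. The currents $\psi$ are pseudomeromorphic and form a model of the Ramis--Ruget dualizing complex. As an application we answer two questions left open by Ruppenthal, Samuelsson Kalm, and Wulcan.
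\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

On a complex manifold $X$ of dimension $n$, Serre's duality theorem \cite{Serre} is a statement about an integral. The cohomology of a holomorphic vector bundle is represented by smooth $(0,q)$-forms $\varphi$, its dual by compactly supported $(n,n-q)$-currents $\psi$ with values in the dual bundle, and the two are paired by $\int_X\varphi\wedge\psi$. By work of Malgrange, the sheaves $\E^{0,q}$ of smooth forms are flat over $\hol_X$ and the sheaves $\mathscr{C}^{n,q}$ of currents have injective stalks. The same integral therefore defines a pairing
\begin{equation}\label{eq:malgrange}
H^q\big(\Gamma(X,\F\otimes\E^{0,\bullet})\big)\times H^{n-q}\big(\Gamma_c(X,\Hom(\F,\mathscr{C}^{n,\bullet}))\big)\to\C
\end{equation}
for any coherent sheaf $\F$. It is non-degenerate when $H^q(X,\F)$ and $H^{q+1}(X,\F)$ are Hausdorff; see \cite[Chapter~VII]{BS}.

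For singular $X$ there are abstract duality theorems, due to Ramis and Ruget \cite{RR} and to Andreotti and Kas \cite{AK}. In \cite{RR} the canonical sheaf is replaced by a dualizing complex $\KK_X^\bullet$. The description \eqref{eq:malgrange} is lost, because the $\dbar$-equation is in general not locally solvable in smooth forms on $X$. Ruppenthal, Samuelsson Kalm, and Wulcan \cite[Theorem~1.3]{RSW} recovered it when $X$ is reduced and of pure dimension and $\F$ is locally free. They paired the sheaves $\A_X^{0,q}$ of Andersson and Samuelsson \cite{AS} with new sheaves of currents $\B_X^{n,n-q}$. Samuelsson Kalm \cite{SK} extended this to holomorphic $p$-forms. The most general result of this kind that we know of is due to Andersson, L\"ark\"ang, Lennartsson, and Samuelsson Kalm \cite{ALLS}, building on \cite{AL}. There $X$ is pure-dimensional but possibly non-reduced, and $\F$ is the sheaf of K\"ahler $p$-forms modulo torsion. All these constructions rest on Koppelman formulas, and the complexes are made for a particular pure-dimensional sheaf.

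In another direction, Baran \cite{Baran} constructed soft flat resolutions of $\hol_X$ on any complex space, as \v{C}ech complexes of ambient Dolbeault complexes. They depend on an atlas of local embeddings and are unique only in the derived category.

Here we obtain \eqref{eq:malgrange} with no hypothesis on the space or on the coherent sheaf, using two complexes that depend on $X$ alone.

\begin{center}
---
\end{center}

A complex space will be Hausdorff and paracompact. It may have nilpotents, embedded components, and components of different dimensions. We write $X_{reg}$ for the set where the underlying reduced space is a manifold, and $X_{sing}$ for its complement. Locally $X$ is defined by a coherent ideal $\J$ in a domain $D\subset\C^N$. On $X_{reg}$, the sheaf $\E_X^{0,\bullet}$ of smooth forms is the quotient of $\E_D^{0,\bullet}$ by the ideal generated by $\J$ and by all $\bar h$ and $d\bar h$ with $h\in\sqrt{\J}$.

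Our forms are modelled on $\bar z/z^m$ and $d\bar z/z^m$ in one variable. These have poles of arbitrary order but produce no residues. For an analytic set $Z\subset D$, let $\N_Z$ consist of the forms on $D\setminus Z$ that have this shape along every divisor over $Z$ in some log resolution; see Definition~\ref{def:N}. We adjoin to $\E_D^{0,\bullet}$ all $\N_Z$ with $Z\cap X\subset X_{sing}$ or $Z\supset X$, and reduce modulo $\J$. The resulting sheaf is denoted by $\Sh_X^\bullet$.

\begin{theorem}\label{thm:resol}
Let $X$ be a complex space. Then $(\Sh_X^\bullet,\dbar)$ is a sheaf of graded commutative differential algebras on $X$, independent of the local embeddings, with the following properties.
\begin{itemize}
\item[(i)] Each $\Sh_X^q$ is fine and flat over $\hol_X$, and $\Sh_{X,x}^q=0$ for $q>\dim_xX$.
\item[(ii)] For every $\hol_X$-module $\F$ the sequence
\[
0\to\F\to\F\otimes\Sh_X^0\stackrel{\dbar}{\longrightarrow}\F\otimes\Sh_X^1\stackrel{\dbar}{\longrightarrow}\cdots
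\]
is exact.
\item[(iii)] On $X_{reg}$ we have $\Sh_X^q=\E_X^{0,q}$.
\item[(iv)] If $X$ is reduced, then a section of $\Sh_X^q$ is determined by its restriction to $X_{reg}$. Thus $\Sh_X^q$ is a sheaf of almost semi-meromorphic $(0,q)$-forms on $X$ that contains the smooth ones.
\end{itemize}
\end{theorem}

Allowing poles along all subvarieties gives a larger algebra, which satisfies (i) and (ii) and is functorial for all holomorphic maps; see Proposition~\ref{prop:functor}.

On the dual side we use the sheaf $\PM_D$ of pseudomeromorphic currents. As in \cite{AL}, we take those that are annihilated by $\J$:
\begin{equation}\label{eq:R}
\Rs_q^X=\{\mu\in\PM_D^{N,N-q};\ \J\mu=0\}.
\end{equation}
We index by $q$, the degree of the test forms, since $X$ need not have a single dimension. So $\dbar$ maps $\Rs_q^X$ to $\Rs_{q-1}^X$.

\begin{theorem}\label{thm:dualizing}
The complex $(\Rs^X_\bullet,\dbar)$ is independent of the local embeddings. It consists of fine sheaves with injective stalks over $\hol_X$, and $\Rs_{q,x}^X=0$ for $q>\dim_xX$. It is a differential graded module over $\Sh_X^\bullet$. Moreover, there is an injective morphism of complexes $\KK_X^{-\bullet}\to\Rs_\bullet^X$ that is a homotopy equivalence on every stalk.
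\end{theorem}

\begin{center}
---
\end{center}

For a coherent sheaf $\F$ put $\Rs_q(\F)=\Hom_{\hol_X}(\F,\Rs_q^X)$. If $\varphi$ and $\psi$ are sections of $\F\otimes\Sh_X^q$ and $\Rs_q(\F)$, then $\varphi\wedge\psi$ is a section of $\Rs_0^X$. If one factor has compact support, the product can be integrated. The integral is a principal value: if locally $\varphi=\sum u_i\otimes a_i$ with $u_i\in\F$, $a_i\in\N_{Z_i}$, and $Z_i=\{h_i=0\}$, then
\[
\varphi\wedge\psi=\sum_i\lim_{\epsilon\to0}\chi(|h_i|^2/\epsilon)\,a_i\wedge\psi(u_i).
\]
Here $\chi$ is a smooth function that is $0$ near $0$ and $1$ near $\infty$. By Theorem~\ref{thm:resol}, the complex $\F\otimes\Sh_X^\bullet$ computes $H^q(X,\F)$ and $H_c^q(X,\F)$. We give these spaces their natural topologies, which are recalled in Section~\ref{ssec:global}.

\begin{theorem}\label{thm:main}
Let $X$ be a complex space, let $\F$ be a coherent sheaf on $X$, and let $q\geq0$. The formula $([\varphi],[\psi])\mapsto\int_X\varphi\wedge\psi$ defines pairings
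\begin{align}
H^q\big(\Gamma(X,\F\otimes\Sh_X^\bullet)\big)\times H_q\big(\Gamma_c(X,\Rs_\bullet(\F))\big)&\to\C,\label{eq:pair1}\\
H^q\big(\Gamma_c(X,\F\otimes\Sh_X^\bullet)\big)\times H_q\big(\Gamma(X,\Rs_\bullet(\F))\big)&\to\C.\label{eq:pair2}
\end{align}
Each of them maps the second space onto the topological dual of the first. This map is injective if and only if $H^{q+1}(X,\F)$, respectively $H_c^{q+1}(X,\F)$, is Hausdorff.

In particular, \eqref{eq:pair1} is non-degenerate if and only if $H^q(X,\F)$ and $H^{q+1}(X,\F)$ are Hausdorff, and \eqref{eq:pair2} is non-degenerate if and only if $H_c^q(X,\F)$ and $H_c^{q+1}(X,\F)$ are Hausdorff.
\end{theorem}

For compact $X$ both pairings are thus perfect for all $\F$ and $q$. The theorem applies, for example, to torsion sheaves, to ideal sheaves, and to the K\"ahler differentials with their torsion.

The paper \cite{RSW} leaves open how $\B_X^{n,\bullet}$ is related to $\KK_X^\bullet$. In its Remark~1.4 the authors also state the belief that their duality holds with the supports interchanged. We settle both points.

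\begin{corollary}\label{cor:RSW}
Let $X$ be reduced and of pure dimension $n$. Then the inclusion $\B_X^{n,n-\bullet}\to\Rs_\bullet^X$ is a quasi-isomorphism, so $\B_X^{n,n+\bullet}$ and $\KK_X^\bullet$ are isomorphic in the derived category. If $\F$ is locally free, then the pairing
\[
H^q\big(\Gamma_c(X,\F\otimes\A_X^{0,\bullet})\big)\times H^{n-q}\big(\Gamma(X,\F^*\otimes\B_X^{n,\bullet})\big)\to\C
\]
of \cite{RSW} is non-degenerate if and only if $H_c^q(X,\F)$ and $H_c^{q+1}(X,\F)$ are Hausdorff.
\end{corollary}

\begin{remark}
Our currents, unlike those of \cite{RSW}, need not be smooth on $X_{reg}$, and they may be concentrated on subvarieties. This is unavoidable for general $\F$: if $\F$ is supported at a point, then so is every section of $\Rs_q(\F)$. The poles of our forms are unavoidable too, by Example~\ref{ex:node}. On the other hand, we do not construct integral operators that solve the $\dbar$-equation in $\Sh_X^\bullet$.
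\end{remark}

The main new point is the algebra $\Sh_X^\bullet$ and its action on currents. Ancona and Gaveau \cite{AG} used desingularization to construct Dolbeault resolutions on spaces with smooth singular locus, and our local model is a relative of the null forms in King's logarithmic calculus \cite{King}. The action of a flat resolution on a residue complex has an algebraic counterpart in Yekutieli's work on adeles \cite{Yek}. We rely throughout on the residue calculus of Andersson and Wulcan, in particular on their injectivity theorem \cite{AW4}. The embedding of $\KK_X^\bullet$ into currents goes back to Ruget \cite{Ruget}; see also \cite{DS}. The passage from local to global duality follows \cite{RR,AK,RSW}.

\section{Preliminaries}

In this section and the next, $M$ is a complex manifold of dimension $N$. The ideal of an analytic set $Z$ is denoted by $\J_Z$.

\subsection{Pseudomeromorphic currents}

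Consider currents that are the product of a test form and a tensor product of one-variable currents $1/t^m$ and $\dbar(1/t^m)$. A current on $M$ is \emph{pseudomeromorphic} if it is locally a finite sum of direct images of such currents under holomorphic maps \cite{AW2,AS,AW3}. The sheaf $\PM_M$ is closed under $\dbar$ and under multiplication by smooth forms. A form is \emph{almost semi-meromorphic} if its pullback under some modification is a smooth line bundle valued form divided by a holomorphic section. We use the following facts. For (P1)--(P3), see \cite[Section~2]{AW3}.

\begin{itemize}
\item[(P1)] If $g$ is a holomorphic map of manifolds that is proper on the support of $\mu\in\PM$, then $g_*\mu\in\PM$. If $g$ is a modification, every pseudomeromorphic current on the target is of this form.

\item[(P2)] If a holomorphic function $h$ vanishes on the support of $\mu\in\PM$, then $\bar h\mu=0$ and $d\bar h\wedge\mu=0$. If $\mu$ has bidegree $(*,p)$ and support in an analytic set of codimension $>p$, then $\mu=0$; this is the \emph{dimension principle}.

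\item[(P3)] If $Z=\{h=0\}$ for a holomorphic tuple $h$, then $\one_Z\mu=\mu-\lim_{\epsilon\to0}\chi(|h|^2/\epsilon)\mu$ is pseudomeromorphic, has support in $Z$, and does not depend on $h$. The operators $\one_Z$ commute with multiplication by smooth forms and satisfy
\[
\one_Z\one_{Z'}=\one_{Z\cap Z'},\qquad\one_{Z\cup Z'}=\one_Z+\one_{Z'}-\one_{Z\cap Z'},\qquad\one_Zg_*=g_*\one_{g^{-1}Z}.
\]
We say that $\mu$ has \emph{no mass on $Z$} if $\one_Z\mu=0$.

\item[(P4)] Let $a$ be almost semi-meromorphic and smooth outside the analytic set $Z$, and let $\mu\in\PM$. There is a unique pseudomeromorphic current $a\wedge_Z\mu$ that is the usual product outside $Z$ and has no mass on $Z$. Moreover, $\one_V(a\wedge_Z\mu)=a\wedge_Z\one_V\mu$ for every analytic set $V$. This is \cite[Theorem~4.8 and Proposition~4.9]{AW3}, applied to $\mu-\one_Z\mu$.

\item[(P5)] Let $\W$ be the sheaf of pseudomeromorphic currents with no mass on any germ of a nowhere dense analytic set. Then $\PM=\W+\dbar\W$, \cite[Proposition~2.2]{AL}. The complex $\PM^{N,\bullet}$ is a resolution of $\Omega_M^N$, \cite{AS,AW4}.

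\item[(P6)] The stalks of $\PM_M^{N,q}$ are injective $\hol_M$-modules, \cite[Theorem~5.1]{AW4}.
\end{itemize}

\subsection{Ideals of smooth functions}

We need two theorems of Malgrange \cite[Chapter~VI]{Mal}.
\begin{itemize}
\item[(M1)] The ring of germs of smooth functions at a point is flat over the ring $\C\{z,\bar z\}$ of real-analytic germs.
\item[(M2)] A smooth function lies locally in the ideal generated by finitely many real-analytic functions if its Taylor series at every point lies in the corresponding formal ideal.
\end{itemize}

\subsection{Modifications}

Let $Z$ be a nowhere dense analytic germ at $x\in M$. A \emph{$Z$-modification} is the blow-up $\pi\colon Y\to U$ of a coherent ideal with zero set $Z$ in a neighborhood $U$ of $x$, such that $Y$ is smooth and $E=\pi^{-1}Z$ is a simple normal crossings divisor. We shrink $U$ freely. Locally on $Y$ we write $E=\{s=0\}$, where $s=s_1\cdots s_r$ is a product of coordinates.

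After shrinking $U$, a finite composition of blow-ups with centers over $Z$ is a single blow-up with center in $Z$, \cite{HR}. Hironaka's principalization and embedded resolution, see \cite{BM}, therefore give the following.
\begin{itemize}
\item[(H1)] Finitely many ideals with zero sets in $Z$ become invertible on a suitable $Z$-modification. It factors through their blow-ups by the universal property. In particular, the $Z$-modifications form a directed set.
\item[(H2)] Suppose that $Z\subset V$ and that $S=V\setminus Z$ is smooth. Then cofinally many $Z$-modifications are \emph{adapted to $V$}. This means that the closure $\tilde S$ of $\pi^{-1}S$ is a submanifold, and that near each of its points there are coordinates $(z,w)$ such that $\tilde S=\{w=0\}$ and $s_i=z_i$ for $i\leq r$.
\end{itemize}

We call a sheaf \emph{fine} if it is a module over a sheaf of rings with partitions of unity. The functors $\Gamma$ and $\Gamma_c$, and direct images under proper maps, are exact on fine sheaves.

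\section{Forms with poles but without residues}

From now on ``form'' means $(0,*)$-form unless otherwise stated.

\subsection{Null forms}

\begin{lemma}\label{lma:null}
Let $S=\{w=0\}$ in local coordinates $(z,w)$, let $\gamma$ be a smooth form, and let $\gamma^0$ be the sum of its terms without any $d\bar w_j$. The following are equivalent.
\begin{itemize}
\item[(a)] Locally, $\gamma$ lies in the ideal generated by the $\bar w_j$ and the $d\bar w_j$.
\item[(b)] $\partial_w^\alpha\gamma^0=0$ on $S$ for all $\alpha$.
\item[(c)] $\gamma\wedge\mu=0$ for all germs $\mu$ of pseudomeromorphic currents with support in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
By (P2), (a) implies (c). Taking $\mu=\bigwedge_j\dbar(1/w_j^{\alpha_j+1})$, we see that (c) implies (b). If (b) holds, then the Taylor series of the coefficients of $\gamma^0$ at the points of $S$ lie in $(\bar w)$, so (a) follows from (M2).
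\end{proof}

Such a form is said to be \emph{null on $S$}. By (a), the null forms are a $\dbar$-stable ideal. Also, if a holomorphic map $h$ sends a submanifold $S'$ into $S$, then $h^*\gamma$ is null on $S'$. By (b), nullity is preserved under $C^\infty$ limits and can be checked on a dense open subset of $S$.

For an analytic set $V$, let $\I_V$ be the complex of smooth forms that vanish to infinite order on $V$.

\begin{lemma}\label{lma:euler}
Let $S_1,\dots,S_k$ be coordinate subspaces of $\C^N$ defined by pairwise disjoint sets of coordinates. Let $\LL$ be the complex of sheaves of smooth forms that are null on every $S_i$. Then $\LL/\I_{S_1\cup\dots\cup S_k}$ is exact.
\end{lemma}

\begin{proof}
Put $\LL_i=\LL\cap\I_{S_1\cup\dots\cup S_i}$ and $\LL_0=\LL$. It suffices to show that each $\LL_{i-1}/\LL_i$ is exact. Write $S_i=\{w=0\}$, and let $z$ be the remaining coordinates. Taylor expansion along $S_i$ embeds $\LL_{i-1}/\LL_i$ in the sheaf of formal series
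\[
\sum_{|\beta|+|J|>0}\gamma_{\alpha\beta J}(z)\wedge w^\alpha\bar w^\beta d\bar w_J
\]
whose coefficients are smooth forms on $S_i$ that are null on $S_\ell\cap S_i$ for $\ell\neq i$ and vanish to infinite order there for $\ell<i$.

Every such series occurs. Indeed, multiply its terms by cutoff functions in $w$ with rapidly shrinking supports, as in Borel's lemma. The sum converges in $C^\infty$ and each term lies in $\LL_{i-1}$, because $S_\ell$ is defined by $z$-variables when $\ell\neq i$.

The contraction $\iota$ with $\sum\bar w_j\,\partial/\partial\bar w_j$ acts on these series, and $\dbar\iota+\iota\dbar$ multiplies each term by $|\beta|+|J|$. This operator is invertible and commutes with $\dbar$, so the complex is exact.
\end{proof}

\subsection{The modules $\N_Z$}

We work with germs at a point $x\in M$, and we identify forms that agree outside a nowhere dense analytic set. The definitions below are open in $x$, so they define sheaves.

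\begin{definition}\label{def:N}
Let $Z$ be a nowhere dense analytic germ. We let $\N_Z$ be the set of germs at $x$ of smooth forms $a$ on $M\setminus Z$ such that, for some $Z$-modification $\pi$ and locally on $Y$,
\begin{equation}\label{eq:model}
\pi^*a=\gamma/s^m,\qquad\gamma\text{ smooth and null on each }\{s_i=0\}.
\end{equation}
Thus $\N_\emptyset=\E^{0,\bullet}_{M,x}$. We put $\N_M=0$ and $\T_M=\sum_Z\N_Z$.
\end{definition}

Let $h\colon Y'\to Y$ be holomorphic and suppose that $h^{-1}E$ is a simple normal crossings divisor. Each local component of $h^{-1}E$ is mapped into some $\{s_i=0\}$, and $h^*s$ is a unit times a monomial. Hence $h^*$ preserves the shape \eqref{eq:model}. In particular, $\pi$ may be replaced by any $Z$-modification that dominates it. So $\N_Z$ is a module over the smooth forms, and it is closed under $\dbar$, computed outside $Z$.

\begin{lemma}\label{lma:N}
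Let $Z$ and $V$ be analytic germs.
\begin{itemize}
\item[(a)] $\N_Z\wedge\N_V\subset\N_{Z\cup V}$. Hence $\T_M$ is a differential graded algebra.
\item[(b)] If the zero set of an ideal $\J$ is contained in $Z$, then $\N_Z=\J\N_Z$.
\item[(c)] $\N_Z\subset\N_{Z\cap V}+\N_{Z\cup V}$.
\item[(d)] If $g\colon(M',x')\to(M,x)$ is holomorphic and $g^{-1}Z\neq M'$, then $g^*\N_Z\subset\N_{g^{-1}Z}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $Z$ and $V$ are nowhere dense. Let $a\in\N_Z$, and let $\pi$ in \eqref{eq:model} be the blow-up of the ideal generated by a tuple $f$.

For (a), pull both factors back to a $(Z\cup V)$-modification that dominates their modifications. On each component of its divisor, one of the two numerators is null. For (d), take a $g^{-1}Z$-modification on which $(g^*f)$ is invertible, and lift $g$ to $Y$.

For (b), let $h$ be a tuple that generates $\J$, and write $a=\sum_jh_j\cdot\bar h_ja/|h|^2$. On a $Z$-modification where $\J$ is invertible, $\bar h_j/|h|^2$ is a smooth function divided by a power of $s$. Thus $\bar h_ja/|h|^2\in\N_Z$.

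For (c), let $h$ generate $\J_V$ and put $\theta=\vartheta\big(|f|^2/(|f|^2+|h|^2)\big)$. Here $\vartheta$ is smooth, is $0$ on $[0,1/3]$, and is $1$ on $[2/3,1]$. Consider a modification on which the ideal $(f,h)$ is invertible. Locally $f=ef'$ and $h=eh'$ with $(f',h')$ non-vanishing, so $\theta$ is smooth there.

First take such a $(Z\cap V)$-modification. Near the support of $\theta$ we have $f'\neq0$. So $(f)=(e)$ is invertible there, and its zero set is the divisor over $Z\cap V$. The modification therefore factors locally through $\pi$, and the pullback of $a$ has the shape \eqref{eq:model}. Hence $\theta a\in\N_{Z\cap V}$.

Next take such a $(Z\cup V)$-modification that dominates $\pi$. Near the support of $1-\theta$ we have $h'\neq0$, so $\{h=0\}\subset\{f=0\}$. The divisor over $Z\cup V$ thus coincides there with the preimage of $E$. Hence $(1-\theta)a\in\N_{Z\cup V}$.
\end{proof}

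\begin{proposition}\label{prop:action}
The products $a\wedge\mu:=a\wedge_Z\mu$, for $a\in\N_Z$, make $\PM_M$ a differential graded module over $\T_M$. In particular, $\N_Z$ annihilates all pseudomeromorphic currents with support in $Z$.

For a holomorphic map $g\colon M'\to M$ and $a\in\N_Z$, let $g^*a$ be the usual pullback if $g^{-1}Z\neq M'$, and $0$ otherwise. This defines a morphism of differential graded algebras $g^*\colon g^{-1}\T_M\to\T_{M'}$, compatible with composition. For compactly supported $\mu\in\PM_{M'}$ we have
\begin{equation}\label{eq:proj}
g_*(g^*\varphi\wedge\mu)=\varphi\wedge g_*\mu.
\end{equation}
\end{proposition}

\begin{proof}
Let $a\in\N_Z$. After shrinking $U$ we have $\pi^*a=\gamma/\sigma^m$, where $\sigma$ is the canonical section of $\hol(E)$ and $\gamma$ is a smooth $\hol(mE)$-valued form that is null on each component of $E$. So $a$ is almost semi-meromorphic. Write $\mu=\pi_*\mu'$ and put $\nu=\sigma^{-m}\wedge_E\mu'$. By the uniqueness in (P4), $a\wedge_Z\mu=\pi_*(\gamma\wedge\nu)$.

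By (P3), a pseudomeromorphic current with support in $E$ is a sum of such currents with support in the components of $E$. It is therefore annihilated by $\gamma$ and by $\dbar\gamma$. Hence
\[
\one_Z\dbar(a\wedge_Z\mu)=\pi_*\big(\dbar\gamma\wedge\one_E\nu\pm\gamma\wedge\one_E\dbar\nu\big)=0.
\]
It follows that
\begin{equation}\label{eq:leibniz}
\dbar(a\wedge_Z\mu)=\dbar a\wedge_Z\mu+(-1)^{\deg a}a\wedge_Z\dbar\mu,
\end{equation}
since the two sides agree outside $Z$ and have no mass on $Z$.

Suppose that $\sum a_i=0$ with $a_i\in\N_{Z_i}$, and let $\mu\in\W$. The current $\sum a_i\wedge_{Z_i}\mu$ vanishes outside $\bigcup Z_i$ and has no mass there, so it is zero. The same holds for $\sum\dbar a_i\wedge_{Z_i}\mu$. By \eqref{eq:leibniz}, $\sum a_i\wedge_{Z_i}\dbar\mu=0$ as well. In view of (P5), the action of $\T_M$ is well defined. It is associative: for $a\in\N_Z$ and $b\in\N_V$, the currents $(a\wedge b)\wedge\mu$ and $a\wedge(b\wedge\mu)$ agree outside $Z\cup V$ and have no mass there.

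For $\varphi\in\N_Z$, the two sides of \eqref{eq:proj} agree outside $Z$ and have no mass on $Z$, so they are equal. If $\sum a_i=0$, then $\beta=\sum g^*a_i$ thus satisfies $g_*(\beta\wedge\mu)=0$ for all $\mu$. Taking for $\mu$ test forms supported where the $g^*a_i$ are smooth, we get $\int\beta\wedge\mu=0$, so $\beta=0$. Hence $g^*$ is well defined. Its remaining properties are clear term by term, since the germ $(M',x')$ is irreducible.
\end{proof}

\subsection{Flatness and exactness}

Suppose that $Z\subset V$, that $Z$ is nowhere dense, and that $S=V\setminus Z$ is smooth or empty. Put
\[
\N_{Z,V}=\{a\in\N_Z;\ a\text{ is null on }S\}.
\]

\begin{proposition}\label{prop:two}
In this situation the following hold.
\begin{itemize}
\item[(a)] $\N_{Z,V}\subset\N_V$.
\item[(b)] The inclusion $\I_{V,x}\to\N_{Z,V}$ is a quasi-isomorphism.
\item[(c)] $\N_Z/\N_{Z,V}$ is flat over $\hol_{M,x}$ and vanishes in degrees $>\dim V$.
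\item[(d)] If the pullback of $a\in\N_Z$ to $S$ vanishes, then $a\in\J_V\N_Z+\N_{Z,V}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi$ be adapted to $V$. On $Y$, let $\LL_E$ be the sheaf of smooth forms that are null on the components of $E$, and let $\LL_{E,S}$ be the subsheaf of those that are also null on $\tilde S$. We write $(*E)$ for the localization at $s$. Since $\tilde S\setminus E$ is dense in $\tilde S$, we have the directed unions
\[
\N_Z=\bigcup_\pi\big(\pi_*\LL_E(*E)\big)_x,\qquad\N_{Z,V}=\bigcup_\pi\big(\pi_*\LL_{E,S}(*E)\big)_x.
\]

(a) We may assume that $V\neq M$. Take a $V$-modification that dominates $\pi$. Each local component of its divisor is mapped into $\tilde S$ or into a component of $E$. So the pullback of a section of $\LL_{E,S}$ is null on all of them.

(b) Multiplication by $s$ is bijective on $\I_{E\cup\tilde S}$. Hence $\LL_{E,S}(*E)/\I_{E\cup\tilde S}$ is the localization of $\LL_{E,S}/\I_{E\cup\tilde S}$, and it is exact by Lemma~\ref{lma:euler}. All these sheaves are fine, so it remains to see that $\pi_*\I_{E\cup\tilde S}=\I_V$. The inclusion $\supset$ is clear.

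Conversely, let $\beta$ be a section of $\I_{E\cup\tilde S}$, and let $a$ be the corresponding form on $U\setminus Z$. The Jacobian of $\pi$ is locally a unit times a monomial in the $s_i$. By the chain rule, the pullback of any derivative of a coefficient of $a$ thus extends to a smooth function on $Y$ that vanishes on $E$. Since $\pi$ is proper, all derivatives of $a$ tend to $0$ at $Z$. So $a$ extends by zero to a section of $\I_V$.

(c) Put $\G=\LL_E(*E)/\LL_{E,S}(*E)$, so that $\N_Z/\N_{Z,V}=\varinjlim(\pi_*\G)_x$. The sheaf $\G$ is supported on $\tilde S$. In the coordinates of (H2), let
\[
e_I=\Big(\prod_{i\leq r,\ i\notin I}\bar s_i\Big)\,d\bar z_I.
\]
By (M1), the intersection of the ideals of smooth functions generated by distinct $\bar s_i$ is their product. So $\LL_E$ is a free $\E_Y^{0,0}$-module with basis $e_I\wedge d\bar w_J$. By Lemma~\ref{lma:null}, a section of $\LL_E$ is null on $\tilde S$ precisely when the coefficients $c_I$ of the $e_I$ lie in $(\bar w)$. Hence
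\begin{equation}\label{eq:G}
\G=\bigoplus_I\big(\E_Y^{0,0}/(\bar w)\big)[1/s]\,e_I.
\end{equation}
This gives the bound on the degree. By (M1), the stalk of $\E_Y^{0,0}/(\bar w)$ is flat over $\C\{z,w,\bar z\}$, which is flat over $\C\{z,w\}$. So $\G$ is flat over $\hol_Y$.

Let $P_\bullet$ be a free resolution near $x$ of a coherent sheaf. In positive degrees the homology of $\pi^*P_\bullet$ is supported in $E$, so it is locally annihilated by a power of $s$. Since $\G$ is flat and $s$ acts invertibly on it, $\pi^*P_\bullet\otimes\G$ is exact in positive degrees. So is its direct image $P_\bullet\otimes\pi_*\G$, because the sheaves are fine. Thus $(\pi_*\G)_x$ is flat, and so is the direct limit.

(d) The coefficients $c_I$ of the numerator of $\pi^*a$ vanish on $\tilde S$, so they lie in $(w,\bar w)$. The ideals $\J_V\hol_Y$ and $\J_{\tilde S}$ agree outside $E$, and hence after inverting $s$. By \eqref{eq:G}, $\pi^*a$ is thus locally a section of $\J_V\LL_E(*E)+\LL_{E,S}(*E)$. A partition of unity on $Y$ finishes the proof.
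\end{proof}

A \emph{chain} is a sequence of analytic germs $\emptyset=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_k=M$ such that each $S_j=V_{j+1}\setminus V_j$ is smooth. Given a chain, we put $F_j=\sum_{i\geq j}\N_{V_i}$.

\begin{proposition}\label{prop:chain}
For any chain, $F_j/F_{j+1}\simeq\N_{V_j}/\N_{V_j,V_{j+1}}$. The complex $F_0$ is a resolution of $\hol_{M,x}$ by flat modules.
\end{proposition}

\begin{proof}
We claim that $\N_{V_j}\cap F_{j+1}=\N_{V_j,V_{j+1}}$. The inclusion $\supset$ is Proposition~\ref{prop:two}(a). Conversely, let $a\in\N_{V_j}\cap F_{j+1}$. By Proposition~\ref{prop:action}, $a$ annihilates all pseudomeromorphic currents near $x$ with support in $V_{j+1}$. Near $S_j$ it acts as a smooth form, so it is null on $S_j$ by Lemma~\ref{lma:null}. This proves the claim and the stated isomorphism. By Proposition~\ref{prop:two}(c), $F_0$ is an iterated extension of flat modules, and hence flat.

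Apply Proposition~\ref{prop:two}(b) to the pairs $(V_j,V_j)$ and $(V_j,V_{j+1})$. It shows that
\[
\I_{V_j,x}/\I_{V_{j+1},x}\to F_j/F_{j+1}
\]
is a quasi-isomorphism. Since $\I_{V_k}=F_k=0$, descending induction shows that each inclusion $\I_{V_j,x}\to F_j$ is a quasi-isomorphism. For $j=0$ the left-hand side is $\E_{M,x}^{0,\bullet}$, which resolves $\hol_{M,x}$.
\end{proof}

\section{The Dolbeault complex of $\Sh_X^q$-forms}

Let $X$ be a complex space and fix a closed analytic set $\Sigma$ with $X_{sing}\subset\Sigma\subset X$. The main case is $\Sigma=X_{sing}$.

\subsection{Definition and first properties}

Let $X\subset D$ be a local embedding with ideal $\J$, and let $x\in X$. We say that an analytic germ $Z$ in $(D,x)$ is \emph{allowed} if $Z\cap X\subset\Sigma$ or $Z\supset X$, as germs of sets. The empty germ is allowed, and so are unions of allowed germs.

\begin{definition}
Let $\T_D^\Sigma$ be the subalgebra of $\T_D|_X$ whose stalk at $x$ is the sum of the $\N_Z$ over all allowed germs $Z$. We put
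\[
\Sh_{X,\Sigma}^\bullet=\T_D^\Sigma/\J\T_D^\Sigma,\qquad\Sh_X^\bullet=\Sh_{X,X_{sing}}^\bullet.
\]
\end{definition}

\begin{lemma}\label{lma:refine}
Given finitely many allowed germs $Z^1,\dots,Z^m$, there is a chain of allowed germs, passing through $\Sigma$ and $X$, such that $\N_{Z^i}\subset F_0$ for all $i$.
\end{lemma}

\begin{proof}
We construct the chain downwards from $D$. Suppose that $V_{j+1}\neq\emptyset$ has been chosen. If $V_{j+1}=X\neq\Sigma$, take $V_j=\Sigma$. Otherwise put $L=X$ if $V_{j+1}\supsetneq X$, and $L=\emptyset$ if $V_{j+1}\subset\Sigma$. Choose an irreducible component $C\not\subset L$ of $V_{j+1}$. Choose also any proper analytic subgerm $C'$ of $C$ that contains $C_{sing}$ and all those $C\cap Z^i$ that differ from $C$. Let $V_j$ be the union of $L$, $C'$, and the other components of $V_{j+1}$. The process stops because $\hol_{D,x}$ is Noetherian.

Fix $Z=Z^i$. Each $S_j$ is contained in $Z$ or disjoint from it. In the first case $Z\cup V_j=Z\cup V_{j+1}$. In the second case $(Z\cup V_j)\cap V_{j+1}=V_j$, and Lemma~\ref{lma:N}(c) applies. In both cases
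\[
\N_{Z\cup V_j}\subset\N_{V_j}+\N_{Z\cup V_{j+1}}.
\]
Iterating from $j=0$, we get $\N_Z\subset F_0$.
\end{proof}

\begin{proposition}\label{prop:functor}
The differential graded algebra $\Sh_{X,\Sigma}^\bullet$ does not depend on the embedding. A holomorphic map $f\colon X\to X'$ with $f^{-1}\Sigma'\subset\Sigma$ induces a morphism
\[
f^*\colon f^{-1}\Sh_{X',\Sigma'}^\bullet\to\Sh_{X,\Sigma}^\bullet,
\]
compatibly with composition. In particular, $X\mapsto\Sh_{X,X}^\bullet$ is functorial for all holomorphic maps.
\end{proposition}

\begin{proof}
Locally, $f$ lifts to a map $g\colon D\to D'\subset\C^k$ with $g^*\J'\subset\J$. Preimages under $g$ of allowed germs are allowed, so $g^*$ induces a morphism of the quotient algebras. It suffices to prove that this morphism is independent of the lift. The lifts of the identity then give canonical isomorphisms between different embeddings.

Embed $X$ in $M=D\times\C^k_t$ by the ideal $(\J,t)$. Let $p\colon M\to D$ be the projection and let $i\colon D\to M$ be the zero section. We claim that $p^*$ is surjective on the quotient algebras. Let $a\in\N_Z$, where $Z$ is an allowed germ in $M$. If $Z\supset X$, then the class of $a$ is zero by Lemma~\ref{lma:N}(b). Otherwise put $Z_0=Z\cap D$, which is allowed.

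Apply Lemma~\ref{lma:N}(c), with $V=D$, to $a$ and to $p^*i^*a\in\N_{p^{-1}Z_0}$. We get
\[
a-p^*i^*a=b+b',
\]
where $b\in\N_{Z_0}$ and $b'$ is a sum of elements of modules $\N_{Z'}$ with $Z'\supset D$. Since $i^*b'=0$, also $i^*b=0$. By Proposition~\ref{prop:two}(d) and (a), $b\in(t)\N_{Z_0}+\N_D$. By Lemma~\ref{lma:N}(b), the classes of $b$ and $b'$ are zero. This proves the claim.

Now let $g_0$ and $g_1$ be two lifts of $f$. Put
\[
G(z,t)=g_0(z)+t,\qquad i_\nu(z)=(z,g_\nu(z)-g_0(z)).
\]
Then $G$ lifts $f$, the maps $i_0$ and $i_1$ lift the identity of $X$, and $g_\nu=G\circ i_\nu$. Both $i_0^*$ and $i_1^*$ are left inverses of the surjection $p^*$, so they are equal. Hence $g_0^*=g_1^*$ on the quotients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resol}, parts (i)--(iii)]
We argue for any $\Sigma$, with $X\setminus\Sigma$ in place of $X_{reg}$ in (iii). By Lemma~\ref{lma:refine}, the stalk $\T_{D,x}^\Sigma$ is the directed union of the complexes $F_0$ of the chains of allowed germs through $\Sigma$ and $X$. By Proposition~\ref{prop:chain},
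\[
0\to\hol_{D,x}\to(\T_{D,x}^\Sigma)^0\to\dots\to(\T_{D,x}^\Sigma)^N\to0
\]
is therefore an exact complex of flat $\hol_{D,x}$-modules. It stays exact after tensoring with any module, which proves (ii). By base change, $\Sh_{X,\Sigma}^q$ is flat over $\hol_X$.

If $V_\ell=X$ in such a chain, then $F_\ell=\J F_\ell$ by Lemma~\ref{lma:N}(b). By Propositions~\ref{prop:chain} and~\ref{prop:two}(c), $F_0/F_\ell$ vanishes in degrees $>\dim_xX$. This gives the vanishing in (i). If $x\notin\Sigma$, then $\ell=1$, and $F_0/F_1$ is $\E_{D,x}^{0,\bullet}$ modulo the forms that are null on the reduced space of $X$. This gives (iii).

Finally, a cutoff function in a local embedding defines a global section of $\Sh_{X,\Sigma}^0$. In any other embedding this section is again represented by a smooth function, with the same values on $X$. A locally finite sum of such sections that is positive on $X$ is thus invertible. So $\Sh_{X,\Sigma}^0$ has partitions of unity, and all its modules are fine.
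\end{proof}

\subsection{The reduced case}

In this subsection $X\subset D$ is reduced and $\Sigma=X_{sing}$. The results here are not needed for Theorem~\ref{thm:main}. To prove Theorem~\ref{thm:resol}(iv), we first remove the branches of $X$ that meet a stratum in too small a set.

\begin{lemma}\label{lma:branch}
Let $C\subset\Sigma$ be an irreducible germ. There is a proper analytic subgerm $C^*$ of $C$ with the following property. Suppose that $C^*\subset Z\subset\Sigma$ and that $S=C\setminus Z$ is smooth and non-empty. Then for cofinally many $Z$-modifications adapted to $Z\cup C$, every local irreducible component of the strict transform $\tilde X$ at a point $y\in\tilde S$ contains the germ of $\tilde S$ at $y$.
\end{lemma}

\begin{proof}
Consider the normalized blow-up of $X$ along $C$. Call a component of its exceptional divisor \emph{dominant} if the blow-up has generic rank $\dim C$ on it. Let $C^*$ be the union of the images of the other components.

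Let $\pi$ be adapted, and let $\rho\colon X'\to\tilde X$ be the normalized blow-up along $\tilde S$. Outside $Z$ the two blow-ups agree. So each component $H$ of $\rho^{-1}\tilde S$ is dominant or lies over $E$. Near the fiber over $x$ there are finitely many such $H$. Choose an integer $c$ larger than the order of $\rho^*\J_{\tilde S}$ along each of them.

For each component $E_i$ of $E$, blow up $\tilde S\cap E_i$, and repeat this $c$ times with the new exceptional divisor in place of $E_i$. The result is an adapted $Z$-modification $Y_1$ that dominates $Y$. The manifold $\tilde S$ is unchanged, and near it $Y_1$ has coordinates $(z,w')$ with $w=s^cw'$. Thus, near $\tilde S$, the new strict transform $\tilde X_1$ is the blow-up of $\tilde X$ in the ideal $(w,s^c)$.

Locally on $X'$, write $\rho^*w=hu$ with a function $h$ and a non-vanishing tuple $u$. Let $X''$ be the blow-up of $X'$ in the ideal $(h,s^c)$. Over a neighborhood of $\tilde S$ there is a proper modification $X''\to\tilde X_1$. It is given by $w'=\tau u$ in the chart $X''\subset X'\times\C_\tau$ where $\tau=h/s^c$. The preimage of $\tilde S$ is $\{\tau=0\}$. This set has pure codimension one and projects injectively to $X'$. Since $X'$ is normal, its components are therefore components $H$ of $\{h=0\}$ along which $h/s^c$ vanishes. By the choice of $c$, none of them lies over $E$. So they are all dominant.

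Let $\Gamma$ be a local component of $\tilde X_1$ at $y\in\tilde S$. Its strict transform in $X''$ has a point over $y$. The function $\tau$ vanishes at that point, so the strict transform contains a germ of a dominant divisor there. Hence $\Gamma$ contains open subsets of $\tilde S$ arbitrarily close to $y$, and so it contains the germ of $\tilde S$.
\end{proof}

We also need the following standard fact. Let $\rho$ be a holomorphic germ from a manifold to an irreducible germ $\Gamma$, of generic rank $\dim\Gamma$. Then $\rho^*$ is injective on the completed local ring $\widehat\hol_\Gamma$. Indeed, suppose first that $\Gamma$ is smooth. By the chain rule the kernel is closed under differentiation, so it is zero. The rank condition then shows that $\rho^*$ is injective on formal holomorphic $q$-forms as well. In general, $\widehat\hol_\Gamma$ is a domain that is finite over the formal power series ring of a Noether normalization. Every non-zero ideal meets this subring, so the smooth case applies.

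\begin{proof}[Proof of Theorem~\ref{thm:resol}(iv)]
A germ $\varphi=\sum a_i$ in $\T_D^\Sigma$ restricts to a smooth form on $X_{reg}$; the terms with $Z_i\supset X$ restrict to zero. This form is almost semi-meromorphic, as one sees on a resolution of $X$ that maps to the modifications of the other terms. We assume that the restriction is zero and show that $\varphi\in\J\T_D^\Sigma$.

Choose a chain as in Lemma~\ref{lma:refine} with $\varphi\in F_0$, taking $C'\supset C^*$ at each step inside $\Sigma$. Suppose that $\varphi\in F_j$ with $V_j\subset\Sigma$, and write $\varphi=a+b$ with $a\in\N_{V_j}$ and $b\in F_{j+1}$. We claim that
\begin{equation}\label{eq:step}
a\in\J\N_{V_j}+F_{j+1}.
\end{equation}
Given this, we may modify $\varphi$ by an element of $\J\T_D^\Sigma$ and replace $j$ by $j+1$. When we reach $V_j=X$ we are done, since then $F_j=\J F_j$.

If $V_{j+1}=X$, then $a$ restricts to zero, and \eqref{eq:step} follows from Proposition~\ref{prop:two}(d) and (a). Otherwise take $\pi$ as in Lemma~\ref{lma:branch}, with $Z=V_j$, such that $\pi^*a=\gamma/s^m$ locally. Let $y\in\tilde S$ and let $\Gamma$ be a local component of $\tilde X$ at $y$. Choose a resolution $\rho\colon\Gamma'\to\Gamma$ such that $\rho^{-1}\tilde S$ is a simple normal crossings divisor. Since $\Gamma$ contains the germ of $\tilde S$, this divisor has a component $H$ that passes through a point $p$ over $y$ and on which $\rho$ has generic rank $\dim\tilde S$.

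Put $g=\pi\circ\rho$. Then $g^*\varphi=0$, since $g$ maps a dense open set into $X_{reg}$. Each term of $g^*b$ lies in a module $\N_{g^{-1}V_i}$ with $g^{-1}V_i\supset H$. Thus $g^*a=-g^*b$ annihilates the pseudomeromorphic currents with support in $H$. Since $g^*a$ is smooth near the generic points of $H$, it follows that $\rho^*\gamma$ is null on $H$.

Reduce the Taylor series of $\gamma$ at $y$ modulo $(\J_\Gamma,\bar w,d\bar w)$. We have shown that the result lies in the kernel of
\[
\widehat\hol_{\Gamma,y}\,\widehat\otimes\,\overline{\widehat\Omega{}^q_{\tilde S,y}}\longrightarrow\widehat\hol_{\Gamma',p}\,\widehat\otimes\,\overline{\widehat\Omega{}^q_{H,p}}.
\]
This map is injective. Indeed, apply the fact above to the first factor, coefficientwise in $\bar z$. Then apply it to the second factor, coefficientwise in holomorphic coordinates on $\Gamma'$.

The $\bar s_i$ are not zero divisors in $\widehat\hol_{\Gamma,y}[[\bar z]]$. So the Taylor series at $y$ of the coefficients $c_I$ of $\gamma$ in \eqref{eq:G} lie in $(\J_\Gamma,\bar w)$. As $\Gamma$ was arbitrary, they lie in $(\J_{\tilde X},\bar w)$. This holds at all $y\in\tilde S$, so $c_I\in(\J_{\tilde X},\bar w)$ locally by (M2). Since $\J\hol_Y$ and $\J_{\tilde X}$ agree outside $E$, \eqref{eq:step} follows as in the proof of Proposition~\ref{prop:two}(d).
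\end{proof}

\begin{example}\label{ex:node}
Let $X=\{zw=0\}\subset\C^2$. Let $\G$ be any flat $\hol_X$-module that contains the smooth $(0,1)$-forms on $X$ and whose sections are smooth forms on $X_{reg}$. The annihilator of $z$ in $\hol_X$ is $(w)$, so by flatness its annihilator in $\G$ is $w\G$. Since $z\,d\bar w=0$ on $X_{reg}$, the stalk $\G_0$ contains a form that equals $d\bar w/w$ on the $w$-axis. Thus flatness forces poles. Moreover, the pullback of this form to the $w$-axis is not smooth. So no complex with the properties in Theorem~\ref{thm:resol} admits the usual pullback under all holomorphic maps, and the set $\Sigma$ in Proposition~\ref{prop:functor} is needed.
\end{example}

\section{The dualizing complex and the trace map}

Let $f\colon X\to X'$ be holomorphic, with a local lift $g\colon D\to D'$. Let $\mu$ be a section of the sheaf \eqref{eq:R} with small compact support. By (P1), $g_*\mu$ is pseudomeromorphic, and it is annihilated by $\J'$.

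This current does not depend on the lift. Indeed, let $g_0$ and $g_1$ be two lifts and let $\xi$ be a smooth $(0,q)$-form. The components $h_j$ of $g_1-g_0$ lie in $\J$. The form $g_1^*\xi-g_0^*\xi$ lies in the ideal generated by the $h_j$, $\bar h_j$, and $d\bar h_j$, and all of these annihilate $\mu$ by (P2).

Taking for $f$ the identity, we see that $\Rs_\bullet^X$ is independent of the embedding. By Proposition~\ref{prop:action} it is a differential graded module over $\Sh_{X,\Sigma}^\bullet$, and by \eqref{eq:proj} this structure is independent of the embedding as well. In particular, the sheaves $\Rs_q^X$ are fine. Taking for $X'$ a point and using a partition of unity, we get the \emph{trace map}
\[
\int_X\colon\Gamma_c(X,\Rs_0^X)\to\C.
\]
In a local embedding it is the action of the current on the function $1$. It vanishes on $\dbar\,\Gamma_c(X,\Rs_1^X)$. Together with the Leibniz rule, this shows that the pairings \eqref{eq:pair1} and \eqref{eq:pair2} are well defined.

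We recall the complex of Ramis and Ruget \cite{RR}. For a manifold $D$ of dimension $N$, the stalk $\KK_{D,x}^\bullet$ is the Cousin complex of $\Omega^N_{D,x}$ on $\operatorname{Spec}\hol_{D,x}$, placed in degrees $-N,\dots,0$. It is an injective resolution of $\Omega_{D,x}^N$; cf.\ \cite[Chapters~IV--V]{Hart}. For $X\subset D$ one puts $\KK_X^\bullet=\Hom(\hol_X,\KK_D^\bullet)$. For a submanifold $D\subset D'$ of codimension $k$, the fundamental local isomorphism
\begin{equation}\label{eq:fli}
\Omega_D^N\simeq\Ext^k_{\hol_{D'}}(\hol_D,\Omega_{D'}^{N+k})
\end{equation}
extends uniquely to an isomorphism $\KK_D^\bullet\simeq\Hom(\hol_D,\KK_{D'}^\bullet)$. These isomorphisms glue the local complexes.

\begin{proof}[Proof of Theorem~\ref{thm:dualizing}]
Since $\Rs_q^X=\Hom_{\hol_D}(\hol_X,\Rs_q^D)$, the stalks are injective over $\hol_X$ by (P6). The vanishing for $q>\dim_xX$ is the dimension principle. Only the last assertion remains.

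By (P5) and (P6), $I_\bullet=\Rs_{\bullet,x}^D$ is an injective resolution of $\Omega_{D,x}^N$. Let $\Gamma_dI_\bullet$ consist of the germs with support in an analytic germ of dimension $\leq d$. A germ of a current has finite order, so it has support in $V$ if and only if it is annihilated by a power of $\J_V$. Thus $\Gamma_d$ is the algebraic filtration by dimension of support. By the definition of the Cousin complex,
\[
\KK_{D,x}^{-d}=H_d(\Gamma_dI_\bullet/\Gamma_{d-1}I_\bullet),
\]
with the connecting homomorphisms as differentials. By the dimension principle, $\Gamma_dI_q=0$ for $q>d$. Hence
\begin{equation}\label{eq:cousin}
\KK_{D,x}^{-d}=\{\mu\in\Gamma_dI_d;\ \dbar\mu\in\Gamma_{d-1}I_{d-1}\},
\end{equation}
and the differential is $\dbar$. These identifications are compatible with the sheaf structures, since $\Hom(\F,\Rs_\bullet^D)$ computes the sheaves $\Ext^\bullet(\F,\Omega_D^N)$ for coherent $\F$.

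So $\KK_D^{-\bullet}$ is a subcomplex of $\Rs_\bullet^D$. On stalks the inclusion is a morphism of injective resolutions of $\Omega_{D,x}^N$, and hence a homotopy equivalence. Applying $\Hom(\hol_X,\cdot)$, we get an injective morphism $\KK_X^{-\bullet}\to\Rs_\bullet^X$ with the same property.

Finally, let $i\colon D=\{t=0\}\to D'$ be the inclusion of a submanifold of codimension $k$. The direct image $i_*$ preserves the subcomplexes \eqref{eq:cousin}. We have
\[
\dbar\frac{dt_1}{t_1}\wedge\dots\wedge\dbar\frac{dt_k}{t_k}=(2\pi i)^k[D].
\]
So $i_*$ induces \eqref{eq:fli}, up to a non-zero constant that depends only on the two dimensions. These constants are multiplicative under composition. They therefore disappear if we multiply the inclusion $\KK_D^{-\bullet}\to\Rs_\bullet^D$ by a suitable constant depending only on $\dim D$. The local morphisms then glue.
\end{proof}

\begin{remark}
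Let $X$ be reduced and of pure dimension $n$. By Theorem~\ref{thm:resol}(iv), a smooth form on $D$ with zero pullback to $X_{reg}$ is zero in $\Sh_X^\bullet$, so it annihilates $\Rs_\bullet^X$. The sections of $\Rs_q^X$ are thus $(n,n-q)$-currents on $X$ in the usual sense.
\end{remark}

\section{Serre duality}

We denote the topological dual of a locally convex space $C$ by $C'$.

\subsection{Local duality}

The following is Malgrange's argument, with (P6) in place of the injectivity of the sheaf of all currents.

\begin{proposition}\label{prop:local}
Let $U$ be a closed subspace of a polydisc $\Delta$. Let $\F$ be a coherent sheaf on $U$ that has a finite free resolution $P_\bullet$ over $\Delta$. Then $H_q(\Gamma_c(U,\Rs_\bullet(\F)))=0$ for $q>0$, and the trace map identifies $H_0(\Gamma_c(U,\Rs_\bullet(\F)))$ with the dual of the Fr\'echet space $\F(U)$.
\end{proposition}

\begin{proof}
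By (P6), the sequence of fine sheaves
\[
0\to\Rs_q(\F)\to\Hom(P_0,\Rs_q^\Delta)\to\Hom(P_1,\Rs_q^\Delta)\to\cdots
\]
is exact for each $q$. It remains exact after applying $\Gamma_c$. By (P5) and Serre duality on $\Delta$, the complex $\Gamma_c(\Delta,\Hom(P_k,\Rs_\bullet^\Delta))$ has homology only in degree $0$, and integration identifies this homology with $P_k(\Delta)'$. The resulting double complex shows that integration gives isomorphisms
\[
H_q\big(\Gamma_c(U,\Rs_\bullet(\F))\big)\simeq H^{-q}\big(P_\bullet(\Delta)'\big).
\]
By Cartan's Theorem~B, $P_\bullet(\Delta)\to\F(U)\to0$ is an exact complex of Fr\'echet spaces. Its transpose is exact by the open mapping and Hahn--Banach theorems. The proposition follows.
\end{proof}

\subsection{Global duality}\label{ssec:global}

The spaces in Theorem~\ref{thm:main} are products or direct sums over the connected components of $X$. We may therefore assume that $X$ is connected, and hence second countable.

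Choose a locally finite family of relatively compact open sets $U_i(2)\subset X$, with closed embeddings into polydiscs of radius $2$. Let $U_i(r)$ and $K_i(r)$ be the preimages of the open and closed polydiscs of radius $r$. We arrange that the $U_i(1)$ cover $X$. For a finite set $I$ of indices, let $U_I(r)$ and $K_I(r)$ be the corresponding intersections. Then $U_I(r)$ is a closed subspace of a product of polydiscs. For $r<2$, the sheaf $\F$ has a finite free resolution over this product, since it is coherent near its closure. So Proposition~\ref{prop:local} applies to $U_I(r)$.

For $1\leq r<2$, consider the alternating \v{C}ech complexes with terms
\[
C^p(r)=\prod_{|I|=p+1}\F(U_I(r)),\qquad C_c^p(r)=\bigoplus_{|I|=p+1}\F(U_I(r)),\qquad\overline C{}_c^p(r)=\bigoplus_{|I|=p+1}\F(K_I(r)).
\]
The first consists of Fr\'echet spaces and defines the natural topology of $H^q(X,\F)$. The last consists of DFS spaces, that is, strong duals of Fr\'echet--Schwartz spaces. It defines the natural topology of $H_c^q(X,\F)$. See \cite{RR} or \cite[Chapter~VII]{BS}.

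\begin{lemma}\label{lma:FA}
Let $(C^\bullet,d)$ be a complex of Fr\'echet spaces or a complex of DFS spaces, and let $C'_\bullet$ be its transpose. The natural map $H_q(C'_\bullet)\to H^q(C^\bullet)'$ is surjective. It is injective if and only if $H^{q+1}(C^\bullet)$ is Hausdorff.
\end{lemma}

\begin{proof}
Surjectivity follows from the Hahn--Banach theorem. Injectivity means that the image of the transpose of $d\colon C^q\to C^{q+1}$ is the annihilator of $\ker d$. By the closed range theorem, this holds if and only if $d$ has closed range. In the DFS case one applies that theorem to the transpose, which is a map of reflexive Fr\'echet spaces. Finally, $d$ has closed range if and only if $H^{q+1}(C^\bullet)$ is Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r$ and write $U_I=U_I(r)$. Consider the first quadrant double complexes
\[
A^{p,q}=\prod_{|I|=p+1}\Gamma(U_I,\F\otimes\Sh_X^q),\qquad B_{p,q}=\bigoplus_{|I|=p+1}\Gamma_c(U_I,\Rs_q(\F)).
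\]
The differentials of $A$ are the \v{C}ech differential and $\dbar$. Those of $B$ are the alternating sum of extensions by zero and $\dbar$. We choose the signs in $B$ so that the total differentials are adjoint for the pairing $\sum_I\int\varphi_I\wedge\psi_I$. The total complexes fit into the diagram
\begin{equation}\label{eq:zigzag}
\begin{array}{ccccc}
\Gamma(X,\F\otimes\Sh_X^\bullet)&\longrightarrow&A^\bullet&\longleftarrow&C^\bullet(r),\\[3pt]
\Gamma_c(X,\Rs_\bullet(\F))&\longleftarrow&B_\bullet&\longrightarrow&C^\bullet(r)'.
\end{array}
\end{equation}
The upper arrows are restriction and inclusion. The lower left arrow is summation of the components with $p=0$, and the lower right arrow is integration of the components with $q=0$. Each lower arrow is adjoint to the arrow above it.

All four arrows are quasi-isomorphisms. For the two on the left, the augmented complexes in the $p$-direction are contracted by the usual homotopies built from a partition of unity subordinate to $\{U_i\}$. For the upper right arrow we use Theorem~\ref{thm:resol} and Cartan's Theorem~B. For the lower right arrow we use Proposition~\ref{prop:local}. Thus \eqref{eq:pair1} is identified with the natural pairing between $H^q(C^\bullet(r))$ and $H_q(C^\bullet(r)')$. Lemma~\ref{lma:FA} now proves the assertions about \eqref{eq:pair1}.

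For \eqref{eq:pair2}, interchange the product and the direct sum in the definitions of $A$ and $B$, and interchange $\Gamma$ and $\Gamma_c$ in the left column of \eqref{eq:zigzag}. The covering is locally finite and its members are relatively compact, so the same argument applies. It identifies \eqref{eq:pair2} with the natural pairing between $H^q(C_c^\bullet(r))$ and $H_q(C_c^\bullet(r)')$, compatibly with changes of $r$. In particular, the restriction maps between the complexes $C_c^\bullet(r)$ are quasi-isomorphisms, and so are their transposes.

It remains to pass to a DFS complex. For $1\leq r_1<r_2<r_3<r_4<2$ we have continuous restriction maps
\[
C_c^\bullet(r_4)\stackrel{\alpha}{\longrightarrow}\overline C{}_c^\bullet(r_3)\stackrel{\beta}{\longrightarrow}C_c^\bullet(r_2)\stackrel{\gamma}{\longrightarrow}\overline C{}_c^\bullet(r_1).
\]
They are quasi-isomorphisms, because $\overline C{}_c^\bullet(r)$ is the direct limit of the $C_c^\bullet(r')$ with $r'>r$. We have just seen that the transpose of $\beta\alpha$ is a quasi-isomorphism. The mapping cone of $\gamma\beta$ is an exact complex of DFS spaces, so its transpose is exact by Lemma~\ref{lma:FA}. Thus the transpose of $\gamma\beta$ is a quasi-isomorphism too.

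It follows that the transpose of $\beta$ is both injective and surjective on homology. So \eqref{eq:pair2} is the natural pairing of the DFS complex $\overline C{}_c^\bullet(r_3)$, and Lemma~\ref{lma:FA} applies again.

The last assertion of the theorem follows, since a locally convex space is Hausdorff if and only if its continuous functionals separate points.
\end{proof}

\section{Compatibility with the $\A$- and $\B$-sheaves}

Let $X$ be reduced and of pure dimension $n$, and let $i\colon X\to D\subset\C^N$ be a local embedding. Let $(\hol(E_\bullet),f)$ be a Hermitian free resolution of $\hol_X$ over $D$. By \cite[Section~2 and Theorem~3.1]{AW1}, there are a pseudomeromorphic current $U$ with values in $\operatorname{End}E$ and a pseudomeromorphic residue current $R$ with values in $\operatorname{Hom}(E_0,E)$ such that
\begin{equation}\label{eq:UR}
fU+Uf-\dbar U=I_E-R.
\end{equation}

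The sheaves $\B_X^{n,q}$ of \cite{RSW} are fine sheaves of pseudomeromorphic currents on $X$, so $i_*$ embeds $\B_X^{n,n-q}$ in $\Rs_q^X$. There is a structure form $\omega$ on $X$ with $i_*\omega=R\wedge dz$. The proof of \cite[Theorem~1.2]{RSW} shows that $\xi\,dz\mapsto\xi\cdot\omega$ is a quasi-isomorphism from $\hol(E^*_{N-n+\bullet})\otimes\Omega_D^N$ to $\B_X^{n,\bullet}$.

\begin{proof}[Proof of Corollary~\ref{cor:RSW}]
For the first assertion it suffices to show that $\xi\,dz\mapsto\xi\cdot R\wedge dz$ is a quasi-isomorphism from $\hol(E_\bullet^*)\otimes\Omega_D^N$ to $\Hom(\hol_X,\PM_D^{N,\bullet})$. We argue as in \cite{And}. Both complexes are subcomplexes of the total complex of $\Hom(\hol(E_\bullet),\PM_D^{N,\bullet})$. Their inclusions are quasi-isomorphisms, by (P5) and (P6) respectively. By \eqref{eq:UR}, multiplication by $U$ is a homotopy between the first inclusion and our map followed by the second inclusion. So our map is a quasi-isomorphism. The statement about $\KK_X^\bullet$ now follows from Theorem~\ref{thm:dualizing}.

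Let $\F$ be locally free. Then $\F^*\otimes\B_X^{n,n-\bullet}\to\Rs_\bullet(\F)$ is a quasi-isomorphism of bounded complexes of fine sheaves. It therefore induces isomorphisms on the cohomology of global sections.

Represent a class in $H_c^q(X,\F)$ by a cocycle $c\in C_c^q(r)$, and let $\{\chi_i\}$ be a smooth partition of unity subordinate to the covering. The form
\[
\varphi=\sum_{i_0,\dots,i_q}c_{i_0\cdots i_q}\,\chi_{i_q}\,\dbar\chi_{i_0}\wedge\dots\wedge\dbar\chi_{i_{q-1}}
\]
is smooth, $\dbar$-closed, and compactly supported. Up to a sign depending only on $q$, it represents the given class both in $\F\otimes\A_X^{0,\bullet}$ and in $\F\otimes\Sh_X^\bullet$, since both resolutions contain the smooth forms. For smooth $\varphi$, the product $\varphi\wedge\psi$ of \cite{RSW} and ours are both the ordinary product of a smooth form and a current. The pairing in the corollary thus coincides with \eqref{eq:pair2}, and Theorem~\ref{thm:main} applies.
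\end{proof}

\end{document}
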